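\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\diam}{diam}
\newcommand{\td}{\tilde d}
\newcommand{\tN}{\tilde N}
\newcommand{\tF}{\tilde F}

\begin{document}

\title{Classification of expansive sets on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homeomorphism of a closed surface and let $A$ be a compact invariant set on which $f$ is expansive. We prove, assuming neither attraction nor transitivity, that the unbounded unstable leaves of $A$, if there are any, form a derived from pseudo-Anosov set. It follows that a transitive expansive set is a subshift or is derived from pseudo-Anosov for $f$ or $f^{-1}$, and that every expansive attractor is derived from pseudo-Anosov apart from finitely many isolated periodic orbits.
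\end{abstract}

\maketitle

\section{Introduction}

Two constructions of Smale \cite{sma} illustrate the sets studied here. Horseshoes are totally disconnected, and their closed invariant subsets realize every subshift. The derived from Anosov attractor is connected and far more rigid: closing up the channels between its leaves returns a toral automorphism. Doing the same with pseudo-Anosov maps, and reversing time, gives further examples. We will show that there are no other transitive ways for a surface homeomorphism to be expansive on a compact invariant set.

Hiraide \cite{hir} and Lewowicz \cite{lew} proved that a homeomorphism that is expansive on a whole closed surface is pseudo-Anosov. F.~Rodriguez Hertz and J.~Rodriguez Hertz \cite{herher} showed that an expansive surface attractor has local product structure away from finitely many periodic points. Barge and Martensen \cite{bm}, answering a conjecture from that paper, showed that nontrivial transitive expansive attractors are derived from pseudo-Anosov. Theirs is the closest result to ours. The recent classification in \cite{acos} and the factors constructed in \cite{gt} concern weaker forms of expansivity on the whole surface. For continua that are not assumed to attract, there are nonexistence results, such as Mouron's theorem that no tree-like continuum carries an expansive homeomorphism \cite{mou}.

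We remove both of the hypotheses, attraction and transitivity, from the theorem of Barge and Martensen. Without attraction there is no local product structure to start from, nor even an arc, and the set may have infinitely many complementary domains. Our proof is therefore different, and it uses neither \cite{bm} nor \cite{herher}. One consequence is that transitivity can fail for an expansive attractor in only a mild way. Such an attractor consists of finitely many transitive pieces and finitely many periodic unstable rays, each asymptotic to a leaf of one of the pieces.

\section{Definitions, statement of the main theorems, and two examples}

Throughout, $M$ is a closed connected surface, orientable or not, $d$ is a Riemannian distance on $M$, and $f:M\to M$ is a homeomorphism.

\begin{definition}
A nonempty compact set $A=f(A)$ is an \emph{expansive set} if there is $\alpha>0$ such that $\sup_{n\in\mathbb Z}d(f^nx,f^ny)>\alpha$ for all distinct $x,y\in A$. It is \emph{transitive} if it contains a dense forward orbit. It is an \emph{attractor} if $A=\bigcap_{n\ge0}f^n(U)$ for some neighborhood $U$ of $A$.
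\end{definition}

\begin{definition}
A continuum $C\subset A$ is \emph{unstable} if $\diam f^{-n}C\to0$ as $n\to\infty$. The \emph{leaf} $L(x)$ of $x\in A$ is the union of the unstable continua in $A$ that contain $x$. It is \emph{unbounded} if $\diam f^{-n}L(x)\not\to0$. We write $A^u$ for the union of the unbounded leaves. \emph{Stable} continua and $A^s$ are defined in the same way from $f^{-1}$.
\end{definition}

As in \cite{bm}, pseudo-Anosov maps include Anosov maps and may have 1-pronged singularities. We also allow the closed surface $S$ to be disconnected. Then $g:S\to S$ is pseudo-Anosov if its return map to each component is. Given a finite invariant set $Z\subset S$ containing the singularities, a \emph{branch} is an unstable half-leaf issuing from a point of $Z$, with that point removed.

\begin{definition}
An expansive set $Y$ is \emph{derived from pseudo-Anosov} if there are $g$, $S$, $Z$ as above, a finite invariant set $E\subset Y$, and a proper continuous surjection $\pi:Y\setminus E\to S\setminus Z$ such that:
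\begin{enumerate}
\item $g\circ\pi=\pi\circ f$;
\item $\pi$ is one-to-one over the complement of the branches;
\item the preimage of each branch $B$ is a disjoint union of a finite number $m(B)$ of periodic unstable rays, each mapped bijectively onto $B$, and $E$ is the set of origins of these rays; and
\item $\diam\pi^{-1}(b)\to0$ as $b$ tends to infinity along a branch.
\end{enumerate}
We call $m(B)$ the \emph{multiplicity} of $B$.
\end{definition}

The definition in \cite{bm} is essentially the case in which all multiplicities are at most two and $\pi$ extends continuously over $E$. The examples below show that both relaxations are needed. The case $A=M$ is the theorem of Hiraide and Lewowicz, so we assume from now on that $A\ne M$.

\begin{theorem}\label{main}
Let $A$ be an expansive set. Then $A^u$ is empty or derived from pseudo-Anosov for $f$, and $A^s$ is empty or derived from pseudo-Anosov for $f^{-1}$. If both are empty, then $A$ is totally disconnected.
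\end{theorem}

\begin{theorem}\label{transitive}
A transitive expansive set is either totally disconnected, and hence conjugate to a subshift, or derived from pseudo-Anosov for $f$ or for $f^{-1}$, with all multiplicities at most two.
\end{theorem}

\begin{theorem}\label{attractor}
If $A$ is an expansive attractor, then $A\setminus A^u$ is a finite set of periodic points, each isolated in $A$. Thus $A$ is the disjoint union of finitely many periodic orbits and a set that is empty or derived from pseudo-Anosov.
\end{theorem}

Surfaces with boundary are covered by capping the boundary circles with disks and running the proof of Theorem~\ref{attractor} in the original surface. We make no claim about homeomorphisms of $A$ that do not extend to a surface.

\begin{example}
In the derived from Anosov construction, turn the fixed point into a saddle flanked on its stable line by two sources, instead of into a single source. The unstable manifold of this saddle runs down the middle of both channels of the usual attractor. Together they form a hyperbolic attractor that is not transitive. Its two branches have multiplicity three.
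\end{example}

\begin{example}\label{wedge}
Let $h$ be the usual derived from Anosov map of the torus, with attractor $X$. An invariant arc joins the source to a fixed point $p\in X$ and meets $X$ only at $p$. Slit the torus along this arc, and glue two copies of the slit torus along their boundaries. Let $f$ act as $h$ and exchange the copies.

The preimage $A$ of $X$ is an attractor, made of two copies of $X$ joined at $p$. It is transitive because $h|_X$ is mixing. It is expansive, since two points with close orbits have the same image in $X$, and so are equal or stay near $p$ forever. Suppose that $\pi:A\to S$ is a semiconjugacy onto a pseudo-Anosov map $g$. Then $S$ is connected and $g^2$ is transitive. The images of the two copies of $X$ are closed $g^2$-invariant sets that cover $S$ and are exchanged by $g$, so both equal $S$. Hence $\pi$ is not one-to-one off finitely many branches.

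The theorem of \cite{bm}, as formulated in the arXiv version, must therefore be read up to identification of finitely many periodic points. This is why we remove $E$.
\end{example}

The proof begins with a minimal invariant subset of positive dimension. Planarity forces its small subcontinua to be all unstable or all stable. A set with this property turns out to have finitely many complementary domains, so $f$ determines a mapping class on a neighborhood. Its leaves straighten to an invariant geodesic lamination, and shadowing produces $\pi$. Finally, points near such a set are trapped in its channels. This gives Theorem~\ref{transitive}, and it shows that the same analysis applies to all of $A^u$.

\section{Unstable Continua}

Fix an expansive set $A\neq M$. By \cite[Theorem 2.3]{art}, which refines \cite{fat}, there are a compatible metric $\rho$ on $A$ and $\lambda>1$ such that
\[
\max\{\rho(fx,fy),\rho(f^{-1}x,f^{-1}y)\}=\lambda\rho(x,y)
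\]
whenever $\rho(x,y)$ is small. We rescale $\rho$ so that this holds for $\rho(x,y)\le1$, and so that every set of $\rho$-diameter at most $3$ lies in an open disk of $M$. We take $\alpha$ so small that $d\le\alpha$ implies $\rho\le1/4$.

If $\rho(f^{-n}x,f^{-n}y)\le1$ for all $n\ge0$, then these distances equal $\lambda^{-n}\rho(x,y)$. Indeed, one expansion by $f^{-1}$ would force expansion at every earlier step. So for backward asymptotic points we may set
\[
D(x,y)=\lim_{n\to\infty}\lambda^n\rho(f^{-n}x,f^{-n}y),
\]
and we set $D(x,y)=\infty$ for all other pairs. Then $D$ is an extended metric with the following properties, each of which implies the next.
\begin{itemize}
\item[(D1)] $D(fx,fy)=\lambda D(x,y)$. Also, $D(x,y)\le1$ if and only if $\rho(f^{-n}x,f^{-n}y)\le1$ for all $n\ge0$, and then $D(x,y)=\rho(x,y)$.
\item[(D2)] Each set $\{D\le R\}\subset A\times A$ is compact, and $D$ is continuous on it.
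\item[(D3)] Given $\epsilon,R>0$, there is $\delta>0$ such that $D(x,y)\le R$ and $d(x,y)\le\delta$ imply $D(x,y)\le\epsilon$.
\end{itemize}
Define $D^s$ similarly from $f^{-1}$. If $D(x,y)\le1$ and $D^s(x,y)\le1$, then $x=y$.

A continuum is unstable exactly when $D$ is bounded on it. Leaves will carry the metric $D$. By boundary bumping, $x\in A^u$ exactly when, for every $R$, some unstable continuum $C\ni x$ has $\max_CD(x,\cdot)=R$. So $A^u$ is compact and invariant, and $(A^u)^u=A^u$. In the same way, if $C$ is a nondegenerate unstable continuum, then
\[
\omega(C)=\bigcap_{k}\overline{\bigcup_{n\ge k}f^nC}\quad\text{satisfies}\quad\omega(C)^u=\omega(C).
\]

Let $X\subset A$ be compact and invariant. Call a continuum in $X$ \emph{exposed} if it is a Hausdorff limit of continua in $M\setminus X$. Let $\mathcal C$ be either the family of all continua in $X$ or the family of exposed ones. It is closed and invariant. For any finite set $I\subset\mathbb Z$, a member $C$ can be \emph{shrunk} about any of its points, within $\mathcal C$, to give $\max_{k\in I}\diam f^kC$ any smaller value. For exposed continua, shrink the approximating continua and pass to a limit. The next argument goes back to Ma\~n\'e \cite{man}; see also \cite{kato}.

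\begin{lemma}\label{mane}
Suppose that $\mathcal C$ has no nondegenerate stable member. For each $\epsilon\in(0,\alpha]$ there is $\beta>0$ such that all backward iterates of members of diameter at most $\beta$ have diameter at most $\epsilon$. In particular, small members are unstable.
\end{lemma}

\begin{proof}
Otherwise, after shrinking, there are $C_j\in\mathcal C$ and $n_j$ with $\diam C_j\to0$ and $\max_{0\le k\le n_j}\diam f^{-k}C_j=\epsilon$. The maximum is attained at times $k_j\to\infty$. A limit of the $f^{-k_j}C_j$ has diameter $\epsilon$, and its forward iterates have diameter at most $\epsilon$. It is therefore a nondegenerate stable member.
\end{proof}

\begin{definition}
A nonempty compact invariant set $Y\subset A$ is of \emph{unstable type} if it is nowhere dense in $M$, satisfies $Y^u=Y$, and contains no nondegenerate stable continuum. \emph{Stable type} is defined from $f^{-1}$. A \emph{core} is a set that is minimal among the compact invariant subsets of $A$ that are not totally disconnected.
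\end{definition}

Minimal sets of this kind were considered by Kato \cite{kato2}.

\begin{prop}\label{cores}
Every compact invariant subset of $A$ that is not totally disconnected contains a core. Every core is transitive and is of unstable or of stable type.
\end{prop}

\begin{proof}
By Lemma~\ref{mane}, such a subset contains a nondegenerate stable or unstable continuum, and hence a continuum of $\rho$-diameter at least $1$. This property passes to nested intersections, so Zorn's lemma gives a core $X$. If $X$ had interior, its frontier would separate $M$ and would be a smaller invariant set that is not totally disconnected. So $X$ is nowhere dense.

There is a nondegenerate exposed continuum. To see this, take a small round annulus crossed from one boundary circle to the other by a continuum in $X$. Narrow it until it is also crossed by a radial segment missing $X$. For small $t>0$ the set $\{d(\cdot,X)=t\}$ separates the segment from the continuum, so it too contains a continuum crossing the annulus. Now let $t\to0$.

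By Lemma~\ref{mane}, after replacing $f$ by $f^{-1}$ if necessary, there is a nondegenerate exposed unstable continuum $C_0$. We may assume that $C_0$ and its backward iterates have diameter at most $\alpha$. By minimality $X=\omega(C_0)$. For large $n$, shrink $f^nC_0$ about any chosen point until the largest diameter among it and its first $n$ preimages is $\alpha$. Passing to limits, we find that each $x\in X$ lies in an exposed unstable continuum $u(x)$ whose $D$-diameter is between a fixed $r>0$ and $1/4$.

Suppose that $X$ also contains a nondegenerate stable continuum. Then it contains an unbounded stable leaf, and so infinitely many disjoint stable continua $C_k$ with $D^s$-diameters in $[1/8,1/4]$. Passing to a subsequence, assume that $C_k\to C$, that points $x_{k,i}\in C_k$ tend to distinct points $x_i\in C$ for $i=1,2,3$, and that $u(x_{k,i})\to u_i$. Since $D\le1$ and $D^s\le1$ together force equality, the $u_i$ are disjoint and $u_i\cap C=\{x_i\}$. Choose small disjoint neighborhoods $U_i$ of the $u_i$, and closed disks $B_i\subset U_i\setminus C$ whose interiors meet $u_i$.

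Fix three large values of $k$. As $u(x_{k,i})$ is exposed, an arc in $U_i\setminus X$ runs from $B_i$ to a point arbitrarily near $x_{k,i}$. Adding a short segment, we join $B_i$ to $C_k$ within $U_i$ without touching the other two continua. The three disks, three continua and nine arcs all lie in a disk of $M$. Thickening the continua gives a planar graph with a $K_{3,3}$ minor, which is impossible.

So $X$ is of unstable type. Each nonempty open subset of $X$ contains a nondegenerate unstable continuum $C$, and $\omega(C)=X$. Hence $X$ is transitive.
\end{proof}

\section{Complementary Domains}

In this section and the next two, $Y$ is any set of unstable type, and leaves are taken in $Y$.

Given $\epsilon\in(0,1]$, let $\delta$ be small enough for (D3) with $R=2\epsilon$. Triangulate $M$ with triangles of diameter less than $\delta/10$. Let $Q$ consist of one interior point of each triangle, chosen outside $Y$. The surface $M\setminus Q$ retracts radially onto the 1-skeleton, so its universal cover $\hat M$ retracts onto a tree $T$. For $x\in\hat M$ let $v(x)$ be a vertex nearest to the image of $x$.

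Call $x,y\in\hat M$ \emph{neighbors} if $v(x)$ and $v(y)$ are equal or adjacent. Neighbors are joined by a path whose projection has diameter less than $\delta$. Sufficiently close points over $Y$ are neighbors. For points over $Y$, $D$ is evaluated on their projections. The following is a version of the main argument of Mouron \cite{mou}.

\begin{lemma}\label{fold}
Let $x_0,\dots,x_m\in\hat M$ lie over $Y$. Suppose that consecutive points are neighbors at $D$-distance at most $\epsilon$, and that $x_0$ and $x_m$ are neighbors. Then $D(x_0,x_m)\le\epsilon$. Moreover, the abstract polygon $x_0\cdots x_m$ has a triangulation by diagonals whose endpoints are at $D$-distance at most $\epsilon$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m\ge2$, some $x_i$ with $0<i<m$ is a neighbor of both $x_0$ and $x_m$. Indeed, either $x_1$ is, or $v(x_0)$ separates $v(x_1)$ from $v(x_m)$ in $T$ and the chain must return to $v(x_0)$. By induction $D(x_0,x_m)\le2\epsilon$, and (D3) improves this to $\epsilon$.
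\end{proof}

Let $C\subset\hat M$ be a homeomorphic lift of an unstable continuum. Any two of its points are joined by arbitrarily fine chains in $C$. So $v(C)$ spans a subtree, and neighbors in $C$ satisfy $D\le\epsilon$. Consequently, any $x,y\in C$ are joined by a \emph{straight chain}: a chain in $C$, with steps $D\le\epsilon$, that runs through the successive vertices of the segment $[v(x),v(y)]$.

\begin{prop}\label{domains}
$M\setminus Y$ has finitely many components.
\end{prop}

\begin{proof}
Take $\epsilon=1$ above. By Lemma~\ref{mane} there are $\beta>0$ and $m$ such that every continuum $C\subset Y$ with $\diam C\le\beta$ satisfies
\begin{equation}\label{halve}
\diam f^{-k}C<\alpha\quad(0\le k\le m),\qquad\diam f^{-m}C<\beta/2.
\end{equation}
By compactness, \eqref{halve} holds for all continua of diameter at most $\beta$ in some neighborhood $U$ of $Y$. The components of $Y$ have diameters bounded below, since $Y=Y^u$. We take $\beta$ so small that each simple closed curve of diameter at most $\beta$ bounds a disk too small to contain one of them.

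Suppose that there are infinitely many complementary domains. Only finitely many meet $Q$ or $M\setminus U$. So there is a domain $V$ such that $f^{-n}\overline V\subset U$ for all $n\ge0$, and $f^nV\cap Q=\emptyset$ for all large $n$. We can take a suitable iterate of a nonperiodic domain or, if all domains are periodic, one whose orbit avoids the exceptional ones. By \eqref{halve}, a continuum in $\overline V$ of diameter at most $\beta$ has all backward iterates of diameter at most $\alpha$. So $D=\rho$ for any two of its points that lie in $Y$.

Cut a simple closed curve in $V$ into arcs of diameter at most $\beta$. After applying $f^{-m}$, these arcs can be combined in pairs. Repeating this, we reach a preimage of the curve of diameter at most $\beta$, which bounds a disk missing $Y$. Thus $V$ is an open disk.

Choose $z\in V$ and $z'\notin Y\cup V$, and fix a large $n$. Let $\Delta\subset V$ be a closed disk about $z$ whose boundary is very near $Y$. Space points closely along $\partial\Delta$, and let $x_0,\dots,x_k=x_0$ be nearest points of $Y$ to them. Consecutive $x_i$ are joined by tiny paths in $\overline V$, so they are as $D$-close as we please.

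We may therefore arrange two things. First, the geodesic polygon through the $x_i$ is homotopic to $\partial\Delta$ in $M\setminus\{z,z'\}$. Second, the polygon through the $f^nx_i$ is homotopic to $f^n\partial\Delta$ in $M\setminus Q$. As $f^n\Delta$ misses $Q$, the second polygon lifts to a closed chain in $\hat M$ to which Lemma~\ref{fold} applies. Pulling the triangulation back by $f^{-n}$, we fill the first polygon with triangles whose vertices are in $Y$ and whose sides have $D\le\lambda^{-n}$. For large $n$ these miss $z$ and $z'$. But $\partial\Delta$ separates $z$ from $z'$, so it is essential in $M\setminus\{z,z'\}$, a contradiction.
\end{proof}

\begin{lemma}\label{nbhd}
$Y$ has arbitrarily small neighborhoods $N$ that are compact surfaces, have no disk components, and are such that $N\setminus Y$ is a union of half-open collars on the circles of $\partial N$.
\end{lemma}

\begin{proof}
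Remove from $M$ the interior of a large compact connected subsurface of each complementary domain. This leaves an arbitrarily small neighborhood $N\subset M\setminus Q$, and we may assume that each of its components meets $Y$. A disk component would lift to a compact subset of $\hat M$, and straight chains would then bound $D$ on an unbounded leaf. So each component contributes to $H_1(N;\mathbb Z_2)$.

The rank of this group is at most that of $H_1(M;\mathbb Z_2)$ plus the number of complementary domains. Hence $Y$ has finitely many components. By duality, each complementary domain has finite-dimensional mod 2 homology, and so is the interior of a compact surface. Now choose the removed subsurfaces to be complements of collars.
\end{proof}

\section{The Leaves}\label{leaves}

Fix $N$ as in Lemma~\ref{nbhd}. Any two nested neighborhoods of this kind differ by collars, so there is a homeomorphism $F:N\to N$ that agrees with $f$ near $Y$. Let $q:\tN\to N$ be the disjoint union of the universal covers of the components, with lifted metric $\td$. Let $\tF$ be a lift of $F$, and put $\tilde Y=q^{-1}(Y)$.

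An unstable continuum has a tiny preimage under a high power of $F$, so it lifts homeomorphically. Hence each leaf lifts bijectively to $\tN$. We transfer $D$ to the lifted leaves. The letter $K$ denotes constants that do not depend on the points or leaves in question.

\begin{lemma}\label{compare}
For $x,y$ in one lifted leaf, uniformly, $D(x,y)$ is small if and only if $\td(x,y)$ is small, and $D(x,y)$ is bounded if and only if $\td(x,y)$ is bounded. Moreover,
\begin{equation}\label{growth}
D(x,y)\le K(\td(x,y)+1).
\end{equation}
\end{lemma}

\begin{proof}
For large $n$, the points $\tF^{-n}x$ and $\tF^{-n}y$ are close. If $D(x,y)$ is small, their projections are close at all times up to $0$. Uniform continuity of $\tF$ then carries closeness in $\tN$ forward, one step at a time, to time $0$. Applying a fixed power of $\tF$, we see that a bound on $D$ gives a bound on $\td$.

For the converse, fix $\epsilon$. Take $\delta$ so small that $Q$ meets every component of $M\setminus N$, and that $\delta$-balls about points of $Y$ are convex disks in $N$. Let $N'\subset N\setminus Q$ be a smaller neighborhood as in Lemma~\ref{nbhd}. Its inclusion in $M\setminus Q$ lifts to the universal covers, and this defines $v$ on $\tilde Y$. By cocompactness, within each component of $\tN$,
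\begin{equation}\label{lip}
d_T(v(x),v(y))\le K_\epsilon(\td(x,y)+1).
\end{equation}
Straight chains now give \eqref{growth}. Sufficiently close points of a lifted leaf are neighbors, and so have $D\le\epsilon$.
\end{proof}

We will also need that \emph{neighbors $x,y\in\tilde Y$ in one component of $\tN$ satisfy $\td(x,y)\le\delta$.} Project a path joining them over $N'$, and close it up by the short path between neighbors. This gives a loop in $N$ that is trivial in $M\setminus Q$. No circle of $\partial N$ bounds a disk in $M\setminus(Q\setminus N)$, so the loop is trivial in $N$, as required.

\begin{prop}\label{trees}
Any two points of a leaf are joined in it by a unique arc $[x,y]$, and
\begin{equation}\label{turning}
\diam_D[x,y]\le K_0D(x,y).
\end{equation}
Each leaf is a line, a closed ray, or a finite union of closed rays with a common origin, and its ends tend to infinity for $D$.
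\end{prop}

\begin{proof}
Take $\epsilon=1/\lambda$, and let $C$ be an unstable continuum. By Lemma~\ref{compare} and \eqref{lip}, points of $C$ with $D\le1$ are joined in $C$ by a straight chain with a bounded number $k$ of steps. By scaling, points of $C$ with $D\le\lambda^j$ are joined in $C$ by $k$ steps of size at most $\lambda^{j-1}$, for every $j\in\mathbb Z$. Repeated subdivision gives a path in $C$ from $x$ to $y$ of diameter at most $K_0D(x,y)$.

Suppose that two arcs $J_1,J_2$ in a leaf meet only in their endpoints $x,y$. Outside the balls of radius $D(x,y)/4$ about $x$ and $y$, they are a positive distance apart. After iterating, we may assume that this distance and $D(x,y)$ exceed $100$. A straight chain in a lift of $J_1$ has a point $z$ with $D(x,z)$ within $1$ of $D(x,y)/2$. The corresponding lift of $J_2$ has a point over the same vertex, and that point is within $1$ of $z$. This is a contradiction. So arcs are unique, and \eqref{turning} holds.

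We next bound the number of branch points, using a quantitative form of Moore's triod argument \cite{moo}. Let $E_0$ be the set of centers of triods in leaves whose three legs reach distance $1/2$ from the center. Cut each leg where it first does so. By \eqref{turning}, each tip is at distance at least $1/(2K_0)$ from the other two legs.

If $E_0$ is infinite, choose triods $\tau_j$ with distinct centers such that the centers and the tips converge. If two late terms of the sequence meet, their corresponding tips are $D$-close by (D3), and so are joined by tiny arcs. Three points in a tree determine their center, so the two centers would coincide. Hence the late terms are disjoint. Three of them, with three small disks about the limits of the tips, give a planar $K_{3,3}$. So $E_0$ is finite.

Since $f(E_0)\subset E_0$ and every branch point eventually enters $E_0$, all branch points lie in $E_0$ and are periodic. By (D1), a leaf contains at most one periodic point $p$. By \eqref{turning} and compactness, only finitely many components of $L(p)\setminus\{p\}$ reach distance $1$ from $p$. A power of $f$ permutes and expands the components, so there are no others.

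Finally, by \eqref{turning}, an end of a leaf either tends to infinity or stays bounded. In the second case its closure is an unstable continuum, and it converges to a point of the leaf.
\end{proof}

By \eqref{growth}, the orbits of two points in a lifted leaf separate exponentially. On the cover of an annulus or a M\"obius band, orbits separate at most linearly. So every component of $N$ has negative Euler characteristic. From now on $N$ carries a hyperbolic metric with geodesic boundary. A \emph{line} is a properly embedded copy of $\mathbb R$ in a lifted leaf. Each lifted leaf contains only finitely many lines.

\begin{lemma}\label{lines}
\begin{enumerate}
\item[(a)] Arcs in lifted leaves are at uniformly bounded Hausdorff distance from the geodesics with the same endpoints. So each end of a lifted leaf determines a point at infinity.
\item[(b)] Suppose that the endpoints of a sequence of arcs, rays or lines converge to distinct points, finite or at infinity. Then the sequence subconverges on compact sets to an arc, ray or line with those endpoints.
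\item[(c)] Two lines with the same ends coincide.
\item[(d)] Given $\epsilon,R>0$, there is $R'$ with this property. If $[x,\xi)$ and $[y,\xi)$ are rays with $\td(x,y)\le R$, then every point of $[x,\xi)$ at $D$-distance at least $R'$ from $x$ is within $\epsilon$ of $[y,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A straight chain in $[x,y]$ is a quasi-geodesic by \eqref{lip}. By \eqref{turning}, every point of $[x,y]$ is within $K_0\epsilon$ of it. This proves (a).

For (b), by (a) it suffices to treat bounded arcs $[x_j,y_j]$ with $x_j\to x$ and $y_j\to y$. By (D2), a Hausdorff limit is a lifted unstable continuum, so it contains $[x,y]$. If $z_j\in[x_j,y_j]$ tends to $z$, then \eqref{turning} shows that limits of $[x_j,z_j]$ and of $[z_j,y_j]$ meet only at $z$. So $z\in[x,y]$.

For (c), let $\ell,\ell'$ have the same ends, and let $x\in\ell$. Take a very long arc of $\ell$ about $x$, and an arc of $\ell'$ whose endpoints are a bounded distance from those of the first. The corresponding segments of $T$ agree except near their ends. So $x$ is within $D$-distance $K_0\epsilon$ of a neighbor of a point of $\ell'$. Since $\epsilon$ and $\delta$ are arbitrarily small, $x\in\ell'$.

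If (d) fails, translate the offending points into a compact set. By (b) we obtain two different lines with the same ends, contrary to (c).
\end{proof}

A line divides its component of $\tN$ into two sides. By (a) and (b), if $\ell_j\to\ell$ and $z_j\to z\notin\ell$, then $z_j$ is eventually on the same side of $\ell_j$ as $z$ is of $\ell$.

We record an elementary shadowing principle. Let $\Phi$ be a lift of a positive power of $F$, and let $L$ be a lifted leaf or a closed ray in one. Suppose that $w_n\in\Phi^nL$ and $D(\Phi w_n,w_{n+1})\le c$, for all $n\in\mathbb Z$ or for all $n\ge0$. Summing a geometric series shows that $w=\lim_{n\to\infty}\Phi^{-n}w_n\in L$ exists and that, for the same $n$,
\begin{equation}\label{shadow}
D(\Phi^nw,w_n)\le c/(\lambda-1).
\end{equation}
No other point of $L$ has a forward orbit at bounded distance from the $w_n$.

\section{The Pseudo-Anosov Factor}\label{factor}

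We recall what we need about laminations; see \cite{ceg,cb,flp,lev}. A geodesic lamination in $N$ has finitely many minimal components. Let $\Lambda$ be a finite disjoint union of minimal laminations, none of them a closed curve.
\begin{itemize}
\item[(G1)] There are finitely many complementary regions, each the union of a compact part and finitely many spikes. A leaf is either \emph{interior}, that is, approached by leaves from both sides, or one of finitely many boundary leaves. Each end of a boundary leaf is the vertex of a spike. Two lifted leaves share an end only if they are the two sides of a spike.
\item[(G2)] Let $\Sigma\subset N$ be the disjoint union of the subsurfaces filled by the minimal components. Collapsing each circle of $\partial\Sigma$ to a point gives a closed surface $S$, on which $\Lambda$ determines a singular foliation $\mathcal F$. Let $Z$ consist of the singularities and the collapsed circles. Interior leaves correspond bijectively to leaves of $\mathcal F$ that miss $Z$, and spikes to half-leaves issuing from $Z$. Corresponding lifts to $\tN$ are uniformly close.
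\item[(G3)] If the isotopy class of $F$ preserves $\Lambda$, it contains a homeomorphism $G$ with $G(\Sigma)=\Sigma$ that induces a map $g:S\to S$ preserving $\mathcal F$. The return map of $g$ to each component is periodic, or is pseudo-Anosov with $\mathcal F$ as its stable or unstable foliation. In the pseudo-Anosov case, the lifted leaves of $\mathcal F$, parametrized by flat length, are uniform quasi-geodesics.
\end{itemize}

By Lemma~\ref{lines}, the lines may be identified with a closed set of geodesics in $\tN$ that is invariant under deck transformations. This set is nonempty, since translates of a ray accumulate on lines. No line is preserved by a nontrivial deck transformation, since leaves lift bijectively. Let $\tilde\Lambda$ be the union of the minimal nonempty closed deck-invariant sets of lines.

No member of $\tilde\Lambda$ is isolated. So if two members had crossing geodesics, infinitely many lines would meet one line, and they would all lie in its leaf. This is impossible. Therefore $\tilde\Lambda$ straightens to the lift of a lamination $\Lambda$ as above, and $\Lambda$ is invariant under the isotopy class of $F$. We use the words interior and boundary for the lines of $\tilde\Lambda$ as well.

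\begin{lemma}\label{ends}
Each lifted leaf is either an interior line or has all of its ends at vertices of spikes.
\end{lemma}

\begin{proof}
Let $[x,\xi)$ be a ray in a lifted leaf $L$. Suppose that $\xi$ is not an end of a member of $\tilde\Lambda$. Then the members that cross the geodesic ray from $x$ to $\xi$ far out are far from $x$. As lines they separate $x$ from $\xi$, so they meet $L$ and lie in it. There are only finitely many such lines. Hence the geodesic ray eventually stays in one complementary region of the lifted lamination.

The lines on which translates of $[x,\xi)$ accumulate at infinity include a minimal set. So the geodesic ray comes arbitrarily close to $\Lambda$, and it must enter deep into a spike. As it cannot leave through a side, it tends to the vertex. This is a contradiction.

So $\xi$ is an end of some $\ell\in\tilde\Lambda$. Suppose that $\ell$ is interior and that $y\in L\setminus\ell$. Infinitely many lines close to $\ell$ separate $y$ from $\xi$, and so lie in $L$. This is impossible, so $L=\ell$. If $\ell$ is a boundary line, then $\xi$ is the vertex of a spike.
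\end{proof}

Call the leaves of the second kind \emph{special}. For a spike with vertex $\xi$ and sides $\ell^\pm$, there is a lift $\Phi$ of a power $F^m$ that preserves $\ell^+$, $\ell^-$ and their ends. Since $\Phi^{-1}$ contracts $D$, it has a fixed point $p\in\ell^+$.

\begin{lemma}\label{special}
$Y$ has only finitely many special leaves.
\end{lemma}

\begin{proof}
Fix $\xi$, $\Phi$ and $p$ as above. Let $Y_\xi$ be the set of points of $\tilde Y$ whose leaf has an end at $\xi$. It is closed and $\Phi$-invariant. It suffices to show that it consists of finitely many leaves.

For $y\in Y_\xi$, choose $a\in[p,\xi)$ and $b\in[y,\xi)$ within a uniformly bounded distance of all three sides of the geodesic triangle with vertices $p,y,\xi$. Put $h(y)=D(p,a)+D(y,b)$. The points $a,b$ are unique up to a bounded error, and $\Phi$ is a quasi-isometry. So $h(\Phi^{-1}y)\le h(y)/\lambda+K$. Hence there is a compact set $\Omega$ in which every backward orbit in $Y_\xi$ eventually remains.

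We claim that there is $\eta>0$ with the following property: if the backward orbits of $y,y'\in Y_\xi$ lie in $\Omega$ and stay $\eta$-close, then their leaves $L,L'$ coincide. Fix a small $\epsilon$. By Lemma~\ref{lines}(b),(d), if $\eta$ is small, the rays $\Phi^n[y,\xi)$ and $\Phi^n[y',\xi)$ are within Hausdorff distance $\epsilon$ for all $n\le0$. Take $x\in[y,\xi)$ with $D(y,x)\ge R$, where $R$ is large. Then $\td(\Phi^nx,\Phi^nL')\le\epsilon$ for $n\le0$.

The same holds for $n>0$, by induction. Suppose that $\Phi^nx\in[u,\xi)$, where $u$ is within $1$ of $\Phi^nL'$ and $D(u,\Phi^nx)\ge R$. By Lemma~\ref{lines}(d), $\Phi^nx$ is within $\epsilon$ of $\Phi^nL'$. By the same lemma, moving $\Phi u$ a bounded distance $R'$ toward $\xi$ gives a point within $1$ of $\Phi^{n+1}L'$. Its distance from $\Phi^{n+1}x$ is at least $\lambda R-R'\ge R$, so the induction continues.

Now choose $w_n\in\Phi^nL'$ within $\epsilon$ of $\Phi^nx$. By Lemma~\ref{compare} and \eqref{shadow}, some $w\in L'$ has its whole orbit close to that of $x$. By expansivity $w=x$, which proves the claim.

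Let $P$ be the compact set of points of $Y_\xi$ whose whole orbit lies in $\Omega$. Two points of $P$ with $\eta$-close backward orbits lie in one leaf and have bounded forward orbits, so they are equal. Thus $\Phi^{-1}|_P$ is a positively expansive homeomorphism. A compact metric space that carries such a map is finite \cite{ck}. Every backward orbit in $Y_\xi$ is therefore asymptotic to an orbit in $P$. By the claim, every leaf in $Y_\xi$ contains a point of $P$.
\end{proof}

It follows that each special leaf is periodic and contains a unique periodic point. The leaf is a finite union of periodic rays issuing from that point, which we call \emph{special rays}. Let $E$ be the set of these periodic points.

\begin{prop}\label{dpa}
Every set $Y$ of unstable type is derived from pseudo-Anosov. If $Y$ is a core, the multiplicities are at most two.
\end{prop}

\begin{proof}
Take $G$ and $g$ from (G3), and let $\tilde G$ be the lift at bounded distance from $\tF$. If a return map of $g$ were periodic, or contracted the leaves of $\mathcal F$, then the orbits of two points on an interior line would separate at most linearly. This contradicts \eqref{growth}. So $g$ is pseudo-Anosov with unstable foliation $\mathcal F$.

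We use global shadowing, following Handel \cite{han}. Let $\Gamma$ be an interior line or a closed lifted special ray. Let $\Gamma'$ be the lifted leaf or closed branch of $\mathcal F$ with the same ends at infinity. By (G2) and Lemmas~\ref{ends} and~\ref{special}, $\Gamma$ and $\Gamma'$ are at uniformly bounded Hausdorff distance, as are their origins if they are rays. Also $(\tF\Gamma)'=\tilde G\Gamma'$.

Since $\tilde G$ expands flat length along leaves, the principle \eqref{shadow} holds for $\Gamma'$ too. So for $y\in\Gamma$ there is a unique $\tilde\pi(y)\in\Gamma'$ with
\begin{equation}\label{global}
\td(\tF^ny,\tilde G^n\tilde\pi(y))\le K\qquad(n\in\mathbb Z).
\end{equation}
Exchanging the roles of $\Gamma$ and $\Gamma'$ shows that $\tilde\pi:\Gamma\to\Gamma'$ is a bijection. For rays it takes origin to origin. The construction commutes with deck transformations. It therefore gives a surjection $\pi:Y\setminus E\to S\setminus Z$ with properties (1), (2) and (3).

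To prove continuity, we observe that two points of $q^{-1}(\Sigma)$ whose $\tilde G$-orbits stay a bounded distance apart either have the same image in $S$ or both map into $Z$. If they lie in one component of $q^{-1}(\Sigma)$, the two transverse pseudo-distances between them stay bounded under all iterates, and so vanish. If not, the same reasoning applies to each point and the boundary component that separates it from the other.

Now let $y_j\to y$ in $\tilde Y$, with $q(y_j)\notin E$, and let $w$ be a limit of the $\tilde\pi(y_j)$. By \eqref{global}, the orbit of $w$ stays within $K$ of that of $y$. If $q(y)\notin E$, then $w$ and $\tilde\pi(y)$ have the same image in $S$. If $q(y)\in E$, compare $w$ with the origin of a branch to see that $w$ maps into $Z$. So $\pi$ is continuous and proper.

For (4), take pairs $y_j,y_j'$ on two special rays, with the same image under $\tilde\pi$, tending to infinity. Translate them into a compact set and pass to limits $y,y'$. By Lemma~\ref{lines}(d) these lie on one line, and by \eqref{global} their orbits stay within $2K$. So $y=y'$, which proves (4).

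If $Y$ is a core, then by minimality it is the union of the projections of the lines of $\tilde\Lambda$. Each special ray then lies in such a line. At most two of these lines share an end, so the multiplicities are at most two.
\end{proof}

\section{Channels and proof of the classification theorems}

\begin{lemma}\label{channel}
Let $X$ be a core of unstable type. Let $\mathcal B$ be the interior of the set of points of $M$ whose forward orbits converge to $X$. There is an open set $O\subset\mathcal B$ that meets $X$ and has these properties.
\begin{enumerate}
\item[(a)] Near each of its points in $O\setminus X$, an unstable continuum of $A$ embeds in $\mathbb R$.
\item[(b)] Let $C\subset A\setminus X$ be a nondegenerate unstable continuum that meets $O$. Then some point $e\in C\cap\mathcal B$ has arbitrarily small open neighborhoods in $C$ whose frontier is a single point.
\end{enumerate}
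\end{lemma}

\begin{proof}
Apply Sections~\ref{leaves} and~\ref{factor} with $Y=X$. Consider a spike, with $\xi$, $\ell^\pm$, $\Phi$ and $p$ as before. Orient both lines toward $\xi$, with $\ell^+$ on the left. The \emph{channel} $W$ is the open $\Phi$-invariant set of points strictly to the right of $\ell^+$ and strictly to the left of $\ell^-$. It may be empty near $\xi$. For $z\in W$, let $w(z)$ be a nearest point of $[p,\xi)$.

We have $\td(z,w(z))\to0$ as $z\to\xi$ in $W$. Indeed, this distance stays bounded by Lemma~\ref{lines}(a). If we translate $w(z)$ into a compact set, the two lines subconverge to a single line. A limit of the points $z$ that was off this line would put $z$ on the same side of both.

Hence $D(\Phi w(z),w(\Phi z))\to0$ as $z\to\xi$. Since $\Phi$ expands $[p,\xi)$, there is a neighborhood $U$ of $\xi$ such that $\Phi^nz\to\xi$ for all $z\in W\cap\overline U$. For small $U$, these orbits project into the region where $F^m=f^m$. Thus $q(W\cap U)\subset\mathcal B$.

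By \eqref{shadow}, for $z\in W\cap\overline U$ there is a unique $\theta(z)\in[p,\xi)$ whose forward orbit stays a bounded distance from that of $z$. This distance is uniformly small if $U$ is small. By uniqueness, $\theta$ is continuous. Two points with the same value of $\theta$ project to points whose forward $f$-orbits stay $\alpha$-close. If the projections lie in $A$ and have $D\le1$, they are equal. So for each unstable continuum $C\subset A$, the map $\theta$ is locally injective on $q^{-1}(C)\cap W\cap U$.

Order $[p,\xi)$ toward $\xi$. Choose a neighborhood $U'\subset U$ of $\xi$ such that the values of $\theta$ on $W\cap U'$ exceed all its values on $W\cap\partial U$. Make these choices for every spike, compatibly with deck transformations.

Let $x$ lie on an interior line $\ell$. We claim that every $z\notin\tilde X$ close enough to $x$ lies in one of the sets $W\cap U'$. The lines of $\tilde\Lambda$ near $\ell$ form a compact linearly ordered family. Choose members close to $\ell$ on both sides. If $z$ is close enough to $x$, it lies between them. Among the members in between, those with $z$ on their right and those with $z$ on their left form complementary closed sets. So $z$ lies between two adjacent members. These bound the same complementary region, and both are very close to $\ell$. By (G1) they are the sides of a spike, and $z$ is as deep in it as we please. This proves the claim.

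Let $O$ be the projection of a small open neighborhood of $x$. Then $O\subset\mathcal B$, and $\theta$ gives (a).

In (b), $q^{-1}(C)$ meets some $W\cap U'$. The set $q^{-1}(C)\cap W\cap\overline U$ is compact, because $C$ is at positive distance from $X$. So $\theta$ has a maximum on it, at a point $\tilde e\in W\cap U$. Then $\theta$ embeds a compact neighborhood of $e=q(\tilde e)$ in $C$ into the ray, with $e$ going to the largest value. For $s$ just below this value, the sets $\{\theta>s\}$ are the required neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transitive}]
Suppose that $A$ is transitive and not totally disconnected. By Proposition~\ref{cores} it contains a core $X$. Transitivity passes to $f^{-1}$, so we may assume that $X$ is of unstable type. A dense forward orbit in $A$ has $\omega$-limit set $A$. It enters $O$, and so it converges to $X$. Thus $A=X$, and Proposition~\ref{dpa} applies.
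\end{proof}

We draw one consequence: \emph{if a compact invariant subset of $A$ contains a nondegenerate unstable continuum, then it contains a core of unstable type.} By Zorn's lemma, it has a compact invariant subset that is minimal with respect to containing such a continuum. That subset equals $\omega(C)$ for each of its nondegenerate unstable continua $C$, so it is transitive. By the proof just given it is a core, and it cannot be of stable type. The same statement holds with stable and unstable exchanged.

\begin{proof}[Proof of Theorem~\ref{main}]
If $A$ is not totally disconnected, it contains a core, so $A^u$ or $A^s$ is nonempty. By symmetry and Proposition~\ref{dpa}, it remains to show that $A^u$, if nonempty, is of unstable type.

Suppose that $A^u$ contains a nondegenerate stable continuum. Then it contains a core $X'$ of stable type. Apply Sections~\ref{leaves} and~\ref{factor} to $X'$ and $f^{-1}$. The special leaves form a meager subset of $X'$. So we may choose $x\in X'$ on an interior line $\ell$, with backward orbit dense in $X'$.

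Since $x\in A^u$, there is a small nondegenerate unstable continuum through $x$. By expansivity, its lift meets $\ell$ only at $x$. Lines close to $\ell$ separate $x$ from any other given point of the lift, so they meet the lift. The continuum therefore contains two distinct points $a,b\in X'$. Let $C$ be a subcontinuum that is irreducible between $a$ and $b$.

Let $X\subset\omega(C)$ be a core of unstable type, with $O$ and $\mathcal B$ as in Lemma~\ref{channel}. We have $X'\not\subset X$, since $X$ contains no nondegenerate stable continuum. The backward orbit of each point of $C$ accumulates on all of $X'$, so $C\cap X=\emptyset$. Also $X'\cap\mathcal B=\emptyset$, since $X'$ is transitive.

Some $f^nC$ meets $O$. By Lemma~\ref{channel}(b), it has a nonempty open subset that lies in $\mathcal B$ and has a one-point frontier. Removing this subset leaves a proper subcontinuum, which still contains $f^na$ and $f^nb$. This contradicts irreducibility. So $A^u$ contains no nondegenerate stable continuum.

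If $A^u$ had interior, then by Lemma~\ref{mane} it would contain an unstable closed disk $C$. Let $X\subset\omega(C)$ be a core of unstable type. Some iterate of $C$ meets the corresponding set $O$. As $X$ is nowhere dense, the interior of this iterate meets $O\setminus X$. This contradicts Lemma~\ref{channel}(a). So $A^u$ is nowhere dense, and hence of unstable type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{attractor}]
We use the classical construction of unstable continua, as in \cite{hir,lew,herher}. Decrease $\alpha$ so that a point whose backward orbit stays within $\alpha$ of $A$ belongs to $A$.

There is $n_0$ such that no continuum $C$ meeting $A$ has $\diam C=\alpha$ and $\diam f^kC\le\alpha$ for all $|k|\le n_0$. Otherwise a limit of such continua would lie in $A$ and violate expansivity. Choose $\eta>0$ so that balls of radius $\eta$, and their first $n_0$ images, have diameter less than $\alpha$.

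Let $x\in A$. Suppose that, for infinitely many $n$, one of the first $n$ images of the ball $B(f^{-n}x,\eta)$ has diameter greater than $\alpha$. Reduce the radius until the largest of these diameters is $\alpha$. It is attained after more than $n_0$ steps, and hence fewer than $n_0$ steps before the end. So the $n$th image has diameter at least some $r>0$ that does not depend on $x$ or $n$. A limit of these images is a continuum through $x$ whose backward iterates have diameter at most $\alpha$. It lies in $A$, is unstable, and has diameter at least $r$. If this happens at every point of the backward orbit of $x$, then $x\in A^u$.

Now let $x\in A\setminus A^u$, and let $y$ be a limit point of its backward orbit. By the previous paragraph, all forward images of the open ball $B(y,\eta)$ have diameter at most $\alpha$. So $f^n$ contracts $\rho$ by the factor $\lambda^{-n}$ on the set $H=A\cap\overline{B(y,\eta/2)}$. The backward orbit of $x$ returns arbitrarily near $y$, so some positive power of $f$ maps $H$ into itself. The fixed point of this contraction attracts $H$ uniformly, and $x\in f^nH$ for arbitrarily large $n$. Hence $x$ is periodic, and $y$ lies on its orbit.

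Thus every point of $A\setminus A^u$ is periodic. A point of $A\cap B(y,\eta/2)$ other than $y$ would be nonperiodic, and so would lie in $A^u$. Then $H$ would contain a nondegenerate unstable continuum, which is impossible because $f^n$ contracts $H$. So each orbit in $A\setminus A^u$ contains a point at distance at least $\eta/2$ from the rest of $A$. There are finitely many such orbits, and their points are isolated. Theorem~\ref{main} now completes the proof.
\end{proof}

\begin{remark}
Let $A$ be an expansive attractor, and take $Y=A^u$ in Section~\ref{factor}. The lines belonging to one cycle of minimal components of $\Lambda$ project onto a compact invariant set. This set is a core, since every ray in it accumulates on all the lines of a minimal component. By Lemmas~\ref{ends} and~\ref{special}, the rest of $A^u$ is contained in finitely many closed special rays. By Lemma~\ref{lines}(d), each of these is asymptotic to a boundary leaf of one of the cores. This is the decomposition described in the introduction.
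\end{remark}

\end{document}
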